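\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dmn}{\mathop{\rm dom}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\mathbf e}
\newcommand{\sw}{\mathsf w}
\newcommand{\sfs}{\mathsf s}

\begin{document}

\title[Stable regularization of singular Hamiltonians]
{Schr\"odinger operators with short range electromagnetic fields: stable regularization of singular Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all limits of magnetic Schr\"odinger operators
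$$S_n=(i\nabla+A_n)^2+V_n$$
in $L_2(\Real^d)$, $d\ge2$, that have smooth compactly supported potentials and a common lower bound. A semibounded self-adjoint operator $H$ is the strong resolvent limit of such a family if and only if solutions of $u_{tt}+Hu=0$ propagate with speed at most one. If moreover $H$ coincides with $-\Delta$ outside a compact set, then the supports of the potentials can be made to shrink to this set, and norm resolvent convergence can be achieved exactly when $H$ is locally compact. In particular, $\delta'$-interactions of either sign on a closed hypersurface are norm resolvent limits of short range Hamiltonians with no spectrum escaping to $-\infty$.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the possible limits of sequences of Schr\"odinger operators
\begin{equation}\label{Sn}
S_n=(i\nabla+A_n)^2+V_n,\qquad \dmn S_n=W_2^2(\Real^d)
\end{equation}
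in dimension $d\ge2$. The potentials $A_n$ and $V_n$ are real, smooth and compactly supported, and otherwise arbitrary. We impose one restriction: the operators $S_n$ must have a common lower bound. Such a family is called \emph{stable}.

The question comes from the theory of solvable models \cite{AGHH}, in which a short range potential is replaced by boundary conditions on a small set. Golovaty \cite{Gol13} studied the potentials $\alpha\eps^{-2}\Phi(x/\eps)+\beta\nu^{-1}\Psi(x/\nu)$ on the line. He proved that if $\eps,\nu\to0$ and $\nu/\eps$ has a limit, then the Hamiltonians converge in the norm resolvent sense, either to the Dirichlet decoupling or to a point interaction
\begin{equation}\label{Theta}
v(+0)=\theta v(-0),\qquad v'(+0)=\theta^{-1}v'(-0)+\varkappa v(-0).
\end{equation}
The parameters depend on the profiles, and $\varkappa$ depends on the ratio of the scales as well. Thus the fine structure of the potential selects the model, and one would like to know which models can be selected at all.

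One would also like the approximation to be faithful at the bottom of the spectrum. The $\delta'$-like potentials fail this test. On the line they create eigenvalues that tend to $-\infty$ and are invisible to resolvent convergence \cite{GH25}. Near a curve in the plane they can create spurious eigenvalues at every energy \cite{Gol20}. This is the reason for requiring stability.

Let $H$ be a semibounded self-adjoint operator in $L_2(\Real^d)$. We call $H$ \emph{causal} if
$$
\la \cos(t\sqrt H)f,g\ra=0\quad\text{whenever}\quad \operatorname{dist}(\supp f,\supp g)>t>0 .
$$
Here $\cos(t\sqrt s)$ is regarded as an entire function of $s$. We say that $H$ is \emph{free outside} a compact set $K$ if it extends $-\Delta$ on $C_0^\infty(\Real^d\setminus K)$. It is \emph{locally compact} if $\chi(H-i)^{-1}$ is compact for every bounded function $\chi$ of compact support. Put $e_\x(x)=e^{i\xi\cdot x}$ and $K_n=\{x\colon\operatorname{dist}(x,K)<1/n\}$. We prove the following.

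\medskip
{\it
Let $d\ge2$, and let $H$ be a self-adjoint operator in $L_2(\Real^d)$, bounded from below, with quadratic form $h$.

\emph{Arbitrary fields.} The following conditions are equivalent:
\begin{itemize}
\item[(i)] $H$ is the strong resolvent limit of a stable family \eqref{Sn};
\item[(ii)] $H$ is causal;
\item[(iii)] for each $v\in\dmn h$ all functions $e_\xi v$, $\xi\in\Real^d$, belong to $\dmn h$, and $h(e_\xi v)$ is a polynomial in $\xi$ of degree at most two whose quadratic part does not exceed $|\xi|^2\|v\|^2$.
\end{itemize}

\emph{Short range fields.} Let $K$ be a compact set. The operator $H$ is the strong resolvent limit of a stable family with $A_n$ and $V_n$ supported in $K_n$ if and only if it is causal and free outside $K$. It is the norm resolvent limit of such a family if and only if it is, in addition, locally compact. In both cases the family can be chosen so that $\inf\sigma(S_n)\to\inf\sigma(H)$.
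}
\medskip

Every limit of a stable family is bounded from below, so the description is complete. Nothing is assumed about the regularity of $K$ or the structure of $H$. Condition (iii) says that the effective mass is nowhere smaller than the bare mass, and it is easy to check in examples.

For instance, let $\Sigma$ be the smooth boundary of a bounded domain, and let $\hat v=(v_+,v_-)$ be the pair of one-sided traces of $v$ on $\Sigma$. Let $\Theta$ and $\Pi$ be bounded measurable Hermitian $2\times2$ matrix functions on $\Sigma$. Consider the form
\begin{equation}\label{Surface}
h(v)=\int_{\Real^d\setminus\Sigma}|\nabla v|^2dx+\int_\Sigma \hat v^*\Theta\hat v\,dS,\qquad
v\in W_2^1(\Real^d\setminus\Sigma),\quad \Pi\hat v=0 .
\end{equation}
It is closed and semibounded by the trace inequality, and its operator is locally compact by the Rellich theorem. Multiplication by $e_\xi$ changes neither the surface term nor the constraint, so (iii) holds. Hence every such operator is a stable norm resolvent limit of Hamiltonians whose potentials shrink to $\Sigma$. This covers the analogue of \eqref{Theta} for every real $\theta\ne0$, the $\delta'$-interaction $\beta^{-1}\int_\Sigma|v_+-v_-|^2dS$ for either sign of $\beta$, and interactions of the type studied in \cite{ER}.

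In the opposite direction, adding $|\int_\Sigma v\,dS|^2$ or $\int_\Sigma|\nabla_\Sigma v|^2dS$ to the Dirichlet integral violates (iii). These models therefore have no stable regularization of any kind. The operator $-c\Delta$ has one exactly when $0\le c\le1$.

The magnetic potential cannot be dispensed with. If $A_n=0$, then the semigroups $e^{-tS_n}$ preserve positivity, and so does the semigroup of a stable limit. By the first Beurling--Deny criterion this excludes $\theta<0$ and $\beta<0$ in the examples above.

Most earlier results treat a prescribed family of potentials. For $\delta'$-like potentials on the line see \cite{Seba,GH10,Gol13}, and for the effect of a localized magnetic potential see \cite{Gol18}. Exner, Neidhardt and Zagrebnov \cite{ENZ} approximated the one-dimensional $\delta'$-interaction by potentials in the norm resolvent sense. On hypersurfaces, norm resolvent approximation of $\delta$-interactions was established in \cite{BEHL}. Cheon, Exner and Turek \cite{CET} obtained every coupling at a vertex of a quantum graph from $\delta$-couplings and magnetic phases on auxiliary edges, and Exner and Post \cite{EP} transferred this to thin manifolds. We know of no published stable approximation of the whole class \eqref{Surface}.

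Descriptions of all limits of a class of operators belong to homogenization theory. Dal Maso and Mosco \cite{DM} showed that nonnegative potentials lead to operators $-\Delta+\mu$ with a capacitary measure $\mu$. The results closest to ours are those of Camar-Eddine and Seppecher, who found the closures of the diffusion functionals \cite{CS02} and of the elasticity functionals \cite{CS03} in dimension three. There the stiffness is independent of the mass, so the speed of propagation is unrestricted. For a Schr\"odinger operator one weight plays both roles, as in the energy forms of \cite{AHS}, and the difficulty is to reach the exact speed bound.

Our proof begins by evaluating $h$ on sums $\sum u_j\psi_j$ with fixed $u_j$ and variable amplitudes $\psi_j$. After averaging over translations, the resulting form describes a free particle coupled to auxiliary channels of small mass. These channels are then replaced by thin wires. Every step inherits its lower bound from the previous one. The later steps adapt known devices: thin fibres \cite{CS02}, edges with magnetic phases \cite{CET}, interior penalties \cite{Arn}, and the removal of a crossing by a mediating vertex, in the spirit of \cite{OT}. The complex-analytic argument in Proposition~\ref{PropBoost} is related to \cite{CoS}. The wires need $d\ge2$; we make no claim for $d=1$, and we obtain no rates of convergence.

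\section{Preliminaries}

The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L_2(\Real^d)$. Forms are linear in the first argument, $h(v)=h(v,v)$, and $\dmn h$ carries the form norm. For a bounded operator $F$ we write $F[v]=\la Fv,v\ra$. The dot is the bilinear product in $\mathbb C^d$. For an open set $\omega$, let $\cS(\omega)$ be the class of operators \eqref{Sn} with potentials in $C_0^\infty(\omega)$. We fix smooth mollifiers $\rho_t\ge0$ with integral one and support in the ball of radius $t$. Both resolvent topologies are metrizable, which justifies the diagonal arguments below.

\begin{prop}\label{PropNec}
The strong resolvent limit of a stable family is bounded from below and causal.
\end{prop}
\begin{proof}
Each $S_n$ is causal by the classical energy estimate for the wave equation with lower order terms. If $S_n\ge-c$ and $S_n\to H$, then $H\ge-c$. The function $\cos(t\sqrt s)$ is bounded and continuous for $s\ge-c$, so $\cos(t\sqrt{S_n})\to\cos(t\sqrt H)$ strongly.
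\end{proof}

\begin{prop}\label{PropBoost}
A causal operator satisfies condition {\rm(iii)}.
\end{prop}
\begin{proof}
Let $H\ge-c$ with $c\ge0$, and let $0<t\le1$. Put $C_t=\cos(t\sqrt H)$, so that $\|C_t\|\le M_t=\cosh(t\sqrt c)$. Set
$$h_t(v)=2t^{-2}\la(1-C_t)v,v\ra .$$
By the spectral theorem, $h_t(v)\ge-c_1\|v\|^2$ uniformly in $t$. As $t\to0$, we have $h_t(v)\to h(v)$ for $v\in\dmn h$, and $h_t(v)\to+\infty$ for all other $v$.

Fix a unit vector $\xi$ and a compactly supported $v\in L_2(\Real^d)$. The function $f(z)=\la C_te_{z\xi}v,e_{\bar z\xi}v\ra$ is entire, and $|f|\le M_t\|v\|^2$ on the real axis. Split $v$ into finitely many pieces $v_j$ supported in the slabs $ja\le\xi\cdot x\le(j+1)a$, where $a>0$. By causality, the pair $v_j,v_l$ contributes to $f$ only if $(|j-l|-1)a\le t$. Its contribution is then $O(e^{(t+2a)|z|})$. Since $a$ is arbitrary, $f$ has exponential type at most $t$. Bernstein's inequality \cite[Ch.~11]{Boas} gives
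$$
\sup_\Real|f^{(k)}|\le t^k\sup_\Real|f|\le t^kM_t\|v\|^2 .
$$
The final bound extends to all $v\in L_2(\Real^d)$, because $f$ depends continuously on $v$ in the uniform norm on $\Real$.

Thus $p_t(z)=h_t(e_{z\xi}v)$ satisfies, for real $z$,
$$
p_t\ge-c_1\|v\|^2,\qquad |p_t''|\le2M_t\|v\|^2,\qquad |p_t'''|\le2tM_t\|v\|^2 .
$$
If $v\in\dmn h$, then $p_t(0)$ is bounded. The first two inequalities show that $p_t'(0)$ is bounded as well. Hence a subsequence of $p_t$ converges to a polynomial of degree at most two, in which the coefficient of $z^2$ is at most $\|v\|^2$. It follows that $e_{z\xi}v\in\dmn h$ and that $h(e_{z\xi}v)$ equals this polynomial.

Replacing $v$ by $e_{\xi'}v$, we see that $\xi\mapsto h(e_\xi v)$ is a polynomial of degree at most two on every line in $\Real^d$. Therefore it is such a polynomial on $\Real^d$.
\end{proof}

From now on only condition (iii) is used.

\begin{prop}\label{PropGamma}
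Suppose that $H$ satisfies {\rm(iii)}.

{\rm(a)} There are Hermitian forms $J=(J_1,\dots,J_d)$ on $\dmn h$ and a measurable real symmetric matrix function $\Gamma$ with $0\le\Gamma\le I$ such that
\begin{equation}\label{Poly}
h(e_\xi a,e_\xi b)=h(a,b)+\xi\cdot J(a,b)+\int(\Gamma\xi\cdot\xi)\,a\bar b\,dx .
\end{equation}
If $H$ is free outside $K$, then $\Gamma=I$ almost everywhere outside $K$.

{\rm(b)} For $a\in\dmn h$ the map $\xi\mapsto e_\xi a$ is continuous into $\dmn h$, with norm $O(1+|\xi|)$. Moreover $\psi a\in\dmn h$ for $\psi\in C_0^\infty(\Real^d)$, and the compactly supported elements are dense in $\dmn h$.
\end{prop}
\begin{proof}
The coefficients of the polynomial $h(e_\xi v)$ are finite differences of its values, so they are Hermitian forms in $v$. The polynomial is bounded from below. Hence its quadratic part lies between $0$ and $|\xi|^2\|v\|^2$, and equals $\sum\xi_j\xi_l\la\Gamma_{jl}v,v\ra$ with bounded self-adjoint operators $\Gamma_{jl}=\Gamma_{lj}$.

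Replacing $v$ by $e_{\xi'}v$ translates the polynomial and preserves its quadratic part. So $\Gamma_{jl}$ commutes with every $e_{\xi'}$, and is therefore the multiplication by a real function. Polarization gives \eqref{Poly}. The last claim in (a) follows by taking $v\in C_0^\infty(\Real^d\setminus K)$.

The map in (b) is continuous into $L_2$, and its form norm is continuous and $O(1+|\xi|)$. Hence it is continuous into $\dmn h$. Write $\psi=\int\hat\psi(\xi)e_\xi\,d\xi$. Then $\psi a=\int\hat\psi(\xi)e_\xi a\,d\xi$ is a Bochner integral in $\dmn h$. If $\psi(0)=1$, the same formula shows that $\psi(\cdot/R)a\to a$ in $\dmn h$ as $R\to\infty$.
\end{proof}

The form $h$ may be very singular. Averaging over translations of the amplitudes nevertheless turns it into an ordinary differential form.

\begin{prop}\label{PropAverage}
Suppose that $H$ satisfies {\rm(iii)}. For $a,b\in\dmn h$ and $\psi,\varphi\in C_0^\infty(\Real^d)$ put
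$$
q_{ab}(\psi,\varphi)=h(a\psi,b\varphi)+\int\bigl((I-\Gamma)\nabla\psi\cdot\nabla\bar\varphi\bigr)a\bar b\,dx .
$$
For each $t>0$ there are a bounded function $c_0$ and a bounded vector field $c$ such that
\begin{multline*}
\int\rho_t(k)\,q_{ab}\bigl(\psi(\cdot+k),\varphi(\cdot+k)\bigr)dk\\
=\int\bigl((a\bar b)*\rho_t\bigr)\nabla\psi\cdot\nabla\bar\varphi\,dx+\int\psi\,(c_0\bar\varphi+c\cdot\nabla\bar\varphi)\,dx .
\end{multline*}
\end{prop}
\begin{proof}
The term containing $I$ gives the first integral on the right. Denote the rest of $q_{ab}$ by $q'$. It is defined on exponentials too, and
$$
q'(\psi,\varphi)=\iint\hat\psi(\xi)\overline{\hat\varphi(\xi')}\,q'(e_\xi,e_{\xi'})\,d\xi\,d\xi' .
$$
Put $p=\xi-\xi'$, and apply \eqref{Poly} with the frequency $\xi'$ to $e_pa$ and $b$. We obtain
$$
q'(e_\xi,e_{\xi'})=h(e_pa,b)+\xi'\cdot\Bigl(J(e_pa,b)-\int\Gamma p\;e_pa\bar b\,dx\Bigr)=\alpha(p)+\xi'\cdot\beta(p).
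$$
The functions $\alpha$ and $\beta$ are continuous and of polynomial growth by Proposition~\ref{PropGamma}(b), since $J$ is a finite difference of the left-hand side of \eqref{Poly}. Averaging multiplies them by the rapidly decreasing function $\int\rho_t(k)e^{ip\cdot k}dk$. The products are integrable, and up to constant factors their Fourier transforms are the required $c_0$ and $c$.
\end{proof}

\section{Construction of the approximating operators}

Both convergence theorems will be deduced from the next statement. It provides a Schr\"odinger operator that almost retains a given lower bound for $H$ and the energies of finitely many given states.

\begin{thm}\label{ThmMain}
Let $d\ge2$. Suppose that $H$ satisfies {\rm(iii)} and is free outside a compact subset $K$ of an open set $\omega$. Let $\lambda\ge0$, and let $F$ be a self-adjoint operator of finite rank with $H+\lambda\ge F$. For any $y_1,\dots,y_N\in\dmn H$ and $\eps>0$ there are $S\in\cS(\omega)$ and $\Psi_1,\dots,\Psi_N\in C_0^\infty(\Real^d)$ such that
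\begin{equation}\label{Goal}
S+\lambda+\eps\ge F,\qquad \|\Psi_j-y_j\|\le\eps,\qquad \la S\Psi_j,\Psi_j\ra\le h(y_j)+\eps .
\end{equation}
\end{thm}

The proof takes four lemmas. After a small change of $F$ and a small increase of $\lambda$, we may assume that
$$
F[v]=\sum_l\pm|\la v,g_l\ra|^2,\qquad g_l\in C_0^\infty(\Real^d).
$$
In this section $C$ denotes constants that depend on the data of the theorem but not on $\eps$. It suffices to prove \eqref{Goal} with $C\eps^{1/2}$ in place of $\eps$, for $\eps<1$. We shall fix parameters $\eta,t,\delta,\gamma,\tau$ in this order, each small in terms of $\eps$ and of the preceding ones. The symbols $O$ and $o$ may depend on the parameters already fixed.

\subsection{Auxiliary channels}
Let $\Omega$ be the interior of a finite union of closed cubes of a grid with step $\delta_0$, chosen so that $K\subset\Omega$ and $\overline\Omega\subset\omega$. Take $\zeta_1,\zeta_2,\zeta\in C_0^\infty(\Omega)$ with values in $[0,1]$ that equal one near $K$, near $\supp\zeta_1$ and near $\supp\zeta_2$, respectively.

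By elliptic regularity, $(1-\zeta_2)y_j\in W_2^2(\Real^d)$. On $C_0^\infty(\Real^d\setminus K)$ the form $h$ is the Dirichlet integral. So we can choose $\varphi_j\in C_0^\infty(\Real^d\setminus\supp\zeta_1)$ such that $y_j'=\zeta_2y_j+\varphi_j$ satisfies
\begin{equation}\label{Yprime}
\|y_j'-y_j\|\le\eps,\qquad h(y_j')\le h(y_j)+\eps .
\end{equation}

Introduce the rows
$$
u=(u_0,\dots,u_N)=(1-\zeta_1,\ \zeta_2y_1,\dots,\zeta_2y_N),\qquad U=u*\rho_t ,
$$
and let $\be_0,\dots,\be_N$ be the standard basis of columns. For $\psi\in C_0^\infty(\Real^d;\mathbb C^{N+1})$ the scalar function $u\psi$ belongs to $\dmn h$. Let $u\nabla\psi$ be the vector with components $u\,\partial_l\psi$, and put
$$
q(\psi)=h(u\psi)+\lambda\|u\psi\|^2+\int(I-\Gamma)(u\nabla\psi)\cdot\overline{u\nabla\psi}\,dx .
$$
Since $\Gamma\le I$, we have
\begin{equation}\label{qF}
q(\psi)\ge F[u\psi].
\end{equation}
This is where the exact speed bound enters. Next define
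\begin{gather*}
q_t(\psi)=\int\rho_t(k)\,q(\psi(\cdot+k))\,dk,\\
r_0(\psi)=q_t(\psi)-\|\nabla(U\psi)\|^2-\lambda\|U\psi\|^2,\qquad
r(\psi)=r_0(\psi)+\eta\|\psi\|^2_{W_2^1},
\end{gather*}
where $0<\eta<\eps$.

Apply Proposition~\ref{PropAverage} to $\psi\in C_0^\infty(\Omega;\mathbb C^{N+1})$. For this purpose $u_0$ may be cut off far from $\Omega$, so that it belongs to $\dmn h$. We find that
\begin{equation}\label{rForm}
r(\psi)=\sum_{l=1}^d\int_\Omega(\partial_l\psi)^*\sigma\,\partial_l\psi\,dx+r'(\psi),\qquad
\sigma=(u^*u)*\rho_t-U^*U+\eta I .
\end{equation}
Here $r'$ is a sum of integrals with bounded coefficients, each containing at most one derivative. The matrix $\sigma$ is bounded, and $\sigma\ge\eta I$ by Jensen's inequality. Thus $r$ extends to a continuous and weakly lower semicontinuous form on $\mathring W_2^1(\Omega;\mathbb C^{N+1})$.

Call a pair $(v,\psi)\in W_2^1(\Real^d)\times\mathring W_2^1(\Omega;\mathbb C^{N+1})$ \emph{admissible} if $\zeta v=U\psi$. Set $\mu=\lambda+\eta$ and
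$$
m(v,\psi)=\|\nabla v\|^2+\mu\|v\|^2+r(\psi).
$$
The state $y_j$ will be represented by the pair
$$
v_j=U_j+\varphi_j,\qquad \psi^j=\zeta\,(\be_j+\varphi_j\be_0).
$$
Let $M\ge1$ be a bound for all $|\psi^j|$. It does not depend on $\eta$ and $t$.

\begin{lem}\label{LemChannels}
If $\eta$ and then $t$ are small enough, the following holds:

{\rm(a)} $m(v,\psi)>F[v]$ for every nonzero admissible pair;

{\rm(b)} the pairs $(v_j,\psi^j)$ are admissible, and
$$\|v_j-y_j\|\le C\eps,\qquad m(v_j,\psi^j)\le h(y_j)+\lambda\|y_j\|^2+C\eps;$$

{\rm(c)} $M^2\int_\Omega\tr\sigma\,dx\le\eps$.
\end{lem}
\begin{proof}
Take arbitrary $v\in C_0^\infty(\Real^d)$ and $\psi\in C_0^\infty(\Omega;\mathbb C^{N+1})$, and put
$$\phi=(1-\zeta)v,\qquad\tilde\psi=\psi+\phi\be_0 .$$
For small $t$ we have $u=U=(1,0,\dots,0)$ and $\Gamma=I$ in the $2t$-neighbourhood of $\supp(1-\zeta)$. Hence, for any column $\chi\in C_0^\infty$,
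$$
q_t(\chi,\phi\be_0)=\la\chi_0,(-\Delta+\lambda)\phi\ra,\qquad r_0(\chi,\phi\be_0)=0 .
$$
Consequently $r_0(\tilde\psi)=r_0(\psi)$, that is,
\begin{equation}\label{Ident}
\|\nabla(U\tilde\psi)\|^2+\lambda\|U\tilde\psi\|^2+r_0(\psi)=q_t(\tilde\psi).
\end{equation}

Now $\la u\tilde\psi(\cdot+k),g_l\ra=\int(u\bar g_l)(x-k)\tilde\psi(x)\,dx$. The rows $(u\bar g_l)(\cdot-k)$ with $|k|\le t$, and also $U\bar g_l$, tend to $u\bar g_l$ in $L_2$ as $t\to0$. By \eqref{qF}, the left-hand side of \eqref{Ident} is therefore at least
$$
F[U\tilde\psi]-\tfrac\eta2\bigl(\|v\|^2+\|\psi\|^2\bigr)
$$
for small $t$, uniformly in $v$ and $\psi$. This inequality extends by continuity to $v\in W_2^1$ and $\psi\in\mathring W_2^1$. For an admissible pair we have $U\tilde\psi=v$, and (a) follows.

For small $t$ we have $U_0=1$ on $\supp\varphi_j$, so $(v_j,\psi^j)$ is admissible. For this pair $\tilde\psi=\zeta\be_j+\varphi_j\be_0$. If $|k|$ is small, then
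$$
u\tilde\psi(\cdot+k)=\zeta_2y_j+\varphi_j(\cdot+k),\qquad u\nabla\tilde\psi(\cdot+k)=\nabla\varphi_j(\cdot+k).
$$
The last vector is supported where $\Gamma=I$. Hence $q_t(\tilde\psi)\to h(y_j')+\lambda\|y_j'\|^2$ and $v_j\to y_j'$ in $L_2$ as $t\to0$. By \eqref{Ident},
$$m(v_j,\psi^j)=q_t(\tilde\psi)+\eta\bigl(\|v_j\|^2+\|\psi^j\|^2_{W_2^1}\bigr),$$
and (b) follows from \eqref{Yprime}. Finally, $\int_\Omega\tr\sigma\,dx\to(N+1)\eta|\Omega|$ as $t\to0$, which gives (c).
\end{proof}

\subsection{Discretization}
Divide $\overline\Omega$ into closed cubes $Q$ of side $\delta=\delta_0/n$. These cubes and the set $Q_\infty=\Real^d\setminus\Omega$ are called \emph{cells}. Divide each face of each cube into $n^{d-1}$ equal $(d-1)$-dimensional cubes $D$, called \emph{plates}. Every plate separates two cells and has diameter $O(\delta^2)$, and the total area of the plates is $O(\delta^{-1})$. The \emph{terminals} of a cell are the centres $p_D$ of the plates on its boundary together with, if the cell is a cube $Q$, one of its vertices $p_Q$.

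Let $\ell_{p,x}$ be $|x-p|$ times the length measure on the segment $[p,x]$. Its mass is $|x-p|^2$, and $|v(x)-v(p)|^2\le\int|\nabla v|^2d\ell_{p,x}$ for smooth $v$. Give each cell the measure
$$
\nu_Q=\delta^{-1}\int_Q\ell_{p_Q,x}\,dx+\delta^{-2}\sum_{D\subset\partial Q}\int_D\ell_{p_D,x}\,dS_x ,
$$
omitting the first term for $Q_\infty$. This measure is supported in $Q$ and has no atoms. The sum of the masses of all $\nu_Q$ is $O(\delta)$. With the same convention for $Q_\infty$,
\begin{equation}\label{Fan}
\delta^{-1}\!\int_Q|v-v(p_Q)|^2dx+\delta^{-2}\!\sum_{D\subset\partial Q}\int_D|v-v(p_D)|^2dS\le\int|\nabla v|^2d\nu_Q .
\end{equation}

A \emph{broken function} is a family $v=(v_Q)$, where $v_Q$ is the restriction to the cell $Q$ of a function in $C_0^\infty(\Real^d)$. We regard it as an element of $L_2(\Real^d)$, and write $[v]$ for its jump across a plate. Let $X_\delta$ be the space of continuous $\mathbb C^{N+1}$-valued functions that vanish outside $\Omega$ and are affine in each variable on each cube. For a broken function $v$ and $\psi\in X_\delta$ put
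\begin{align*}
\cN(v,\psi)&=\delta^{-2}\sum_D|D|\,\bigl|[v](p_D)\bigr|^2+\delta^{d-1}\sum_{Q\ne Q_\infty}\bigl|(\zeta v_Q-U\psi)(p_Q)\bigr|^2+r(\psi),\\
m_\delta(v,\psi)&=\sum_Q\int_Q|\nabla v_Q|^2(dx+d\nu_Q)+\mu\|v\|^2+\cN(v,\psi).
\end{align*}
The Hermitian form $\cN$ depends on finitely many variables. They are the values of the $v_Q$ at the terminals, and the components of $\psi$ at the grid vertices lying in $\Omega$, which we call \emph{nodal values}. Let $\psi^j_\delta\in X_\delta$ be the interpolant of $\psi^j$.

\begin{lem}\label{LemDiscrete}
For all sufficiently small $\delta$ the following holds:

{\rm(a)} $m_\delta(v,\psi)\ge F[v]$ for every broken function $v$ and every $\psi\in X_\delta$;

{\rm(b)} $m_\delta(v_j,\psi^j_\delta)\le h(y_j)+\lambda\|y_j\|^2+C\eps$;

{\rm(c)} the sum of the moduli of all entries of the matrix of $r$ with respect to the nodal values is at most $C\eps M^{-2}\delta^{-2}$.
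\end{lem}
\begin{proof}
Suppose that $m_\delta(v_\delta,\psi_\delta)<F[v_\delta]$ along a sequence $\delta\to0$. The number $E_\delta=m_\delta(v_\delta,\psi_\delta)-r(\psi_\delta)$ is a sum of nonnegative terms. Normalize the pair so that
\begin{equation}\label{Norm}
E_\delta+\|\psi_\delta\|^2_{W_2^1}=1 .
\end{equation}
Along a subsequence, $v_\delta\to v$ weakly in $L_2$, and $\psi_\delta\to\psi$ weakly in $\mathring W_2^1$ and strongly in $L_2$.

By \eqref{Fan} and the first sum in $\cN$,
$$
\sum_D\int_D|[v_\delta]|^2dS\le3\delta^2,\qquad\text{and hence}\qquad \sum_D\int_D|[v_\delta]|\,dS=O(\delta^{1/2}).
$$
So the distributional gradient of $v_\delta$ differs from its cellwise gradient by a measure whose total variation tends to zero. The cellwise gradients are bounded in $L_2$. Therefore $v\in W_2^1(\Real^d)$, and they converge weakly to $\nabla v$.

Functions in $X_\delta$ satisfy $\int_Q|\psi-\psi(p_Q)|^2dx\le C\delta^2\int_Q|\nabla\psi|^2dx$. On each cube, compare $\zeta v_\delta$ and $U\psi_\delta$ with their values at $p_Q$. By \eqref{Fan}, the second sum in $\cN$ and the smoothness of $\zeta$ and $U$, we get $\|\zeta v_\delta-U\psi_\delta\|^2=O(\delta)$. Thus $(v,\psi)$ is admissible.

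Since $F$ has finite rank, $F[v_\delta]\to F[v]$, and lower semicontinuity gives $m(v,\psi)\le F[v]$. By Lemma~\ref{LemChannels}(a), $v=0$ and $\psi=0$. But then $F[v_\delta]\to0$ and $r'(\psi_\delta)\to0$, so that $E_\delta+\eta\|\nabla\psi_\delta\|^2\to0$. This contradicts \eqref{Norm} and proves (a).

For the pair $(v_j,\psi^j_\delta)$ both sums in $\cN$ vanish, and the integrals over the $\nu_Q$ add up to $O(\delta)$. Also $\psi^j_\delta\to\psi^j$ in $W_2^1$. Hence (b) follows from Lemma~\ref{LemChannels}(b).

The nodal basis functions have gradients at most $C\delta^{-1}$, and their supports have bounded overlap. By \eqref{rForm}, the sum in (c) is at most $C\delta^{-2}\int_\Omega\tr\sigma\,dx+O(\delta^{-1})$. It remains to use Lemma~\ref{LemChannels}(c).
\end{proof}

Fix such a $\delta$, and take it so small that $\sum_Q\int(1+|v_j|^2)\,d\nu_Q\le\eps$ for all $j$.

\subsection{Wires}
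Let $T_Q$ be the homothety with ratio $1-\gamma$ about the centre of the cube $Q$, and let $T_{Q_\infty}$ be the identity. The closed sets $T_QQ$ are pairwise disjoint. Denote their union by $E$, and call the open set $G=\Real^d\setminus E$ the \emph{gap}.

Assign a point to each variable of $\cN$. To the value of $v_Q$ at a terminal $p$ assign the point $T_Qp$. To the $N+1$ nodal values at a vertex assign distinct points at distance less than $\gamma\delta/4$ from it. The latter points lie in $G$.

Every Hermitian form in variables $z_p$ indexed by a finite set $P\subset\Real^d$ can be written as
\begin{equation}\label{Network}
\sum_{e=(p,q)}c_e\,|z_q-e^{i\theta_e}z_p|^2+\sum_{p\in P}b_p|z_p|^2,\qquad c_e>0,\quad \theta_e,b_p\in\Real .
\end{equation}
The first sum has one \emph{edge} $e$ for each pair with a nonzero off-diagonal entry, and $c_e$ is the modulus of this entry. We identify $e$ with the open segment from $p$ to $q$, and denote its length by $L_e$.

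\begin{lem}\label{LemNetwork}
For small $\gamma$ one can add finitely many points of $G$ to the assigned points, and find a form \eqref{Network} on the resulting set $P$, with the following properties:

{\rm(a)} the edges are pairwise disjoint and lie in $G\setminus P$;

{\rm(b)} the minimum of the form over the new variables equals $\cN$;

{\rm(c)} if the old variables are those of $(v_j,\psi^j_\delta)$ and the new ones are minimizing, then
$$\sum_{e=(p,q)}c_eL_e^2\bigl(1+|z_p|^2+|z_q|^2\bigr)\le C\eps .$$
\end{lem}
\begin{proof}
Write $\cN$ in the form \eqref{Network}. Replace each edge by a simple polygonal arc that has the same ends and otherwise lies in $G$. There are two kinds of edges.

Edges of the first kind join nodal values at different vertices of one cube $Q$. They come from $r$ alone. Their arcs can be drawn through the shell between $\partial Q$ and $T_QQ$ with length at most $C\delta$. All other edges join two terminals facing each other across a plate, or two variables attached to the same vertex. Their arcs can be drawn with length $O(\gamma)$.

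Put the arcs in general position. If $d\ge3$, they meet only at common ends. If $d=2$, there may also be finitely many transversal crossings, each of exactly two segments.

Consider a term $c|z_q-e^{i\theta}z_p|^2$. Divide its arc, of length $L$, into segments of lengths $L_1,\dots,L_s$, with vertices $p=p_0,\dots,p_s=q$. Replace the term by
$$
\sum_{l=1}^s\frac{cL}{L_l}\,\bigl|z_{p_l}-e^{i\theta L_l/L}z_{p_{l-1}}\bigr|^2 .
$$
By the Cauchy--Schwarz inequality, the minimum over the intermediate variables is the original term. It is attained at values of modulus at most $\max(|z_p|,|z_q|)$. For the new edges we have $\sum c_eL_e^2=cL^2$. By Lemma~\ref{LemDiscrete}(c), the arcs of the first kind contribute at most $C\eps$ to the sum in (c), since the nodal values are bounded by $M$. The other arcs contribute $O(\gamma^2)$. This proves the lemma for $d\ge3$.

For $d=2$, choose the subdivisions so that each crossing point $o$ is the midpoint of two edges $(o_1,o_3)$ and $(o_2,o_4)$ of a small length $\ell$. Their coefficients are $O(\ell^{-1})$. Introduce a new variable $z_o$ and add the term
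$$
\ell^{-1}\Bigl|z_o-\sum_{l=1}^4\alpha_lz_{o_l}\Bigr|^2 .
$$
Its minimum over $z_o$ is zero, so (b) is preserved. Choose the numbers $\alpha_l$, bounded as $\ell\to0$, so that the products $\alpha_1\bar\alpha_3$ and $\alpha_2\bar\alpha_4$ cancel the two off-diagonal entries of the crossing edges.

These two edges then disappear. In their place we get the four segments $(o,o_l)$ and the four sides of the quadrilateral $o_1o_2o_3o_4$. For small $\ell$ they satisfy (a). They have coefficients $O(\ell^{-1})$ and lengths at most $\ell$, so they contribute $O(\ell)$ to the sum in (c). It remains to take $\ell$ small.
\end{proof}

We now combine the cells and the network into one scalar form. Let $ds|_e$ be the length measure on an edge, and set
$$
\sw=\sum_Q(T_Q)_*(dx|_Q+\nu_Q)+\sum_ec_eL_e\,ds|_e,\qquad \sw'=\sw-1_E\,dx .
$$
The measure $\sw'$ is nonnegative, and for small $\gamma$
\begin{equation}\label{Mass}
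\sw'(\Real^d)+|G|\le C\eps .
\end{equation}
Let $a=\theta_e(q-p)/L_e^2$ on the edge $e=(p,q)$, and let $a=0$ off the edges. For $v\in C_0^\infty(\Real^d)$ put
$$
\sfs(v)=\int\bigl(|\nabla v-iav|^2+\mu|v|^2\bigr)d\sw+\sum_{p\in P}b_p|v(p)|^2 .
$$
Finally, let $g_l^\gamma$ be the density of the measure $\sum_Q(T_Q)_*(g_l\,dx|_Q)$. Then $|g_l^\gamma|\le C1_E$, and $\|g_l^\gamma-g_l\|\le\eps$ for small $\gamma$.

\begin{lem}\label{LemScalar}
For all $v\in C_0^\infty(\Real^d)$,
\begin{equation}\label{sLower}
\sfs(v)\ge\sum_l\pm|\la v,g_l^\gamma\ra|^2 .
\end{equation}
If $\gamma$ is small enough, there are $\hat v_j\in C_0^\infty(\Real^d)$ such that
\begin{equation}\label{sUpper}
\begin{gathered}
\sfs(\hat v_j)\le h(y_j)+\lambda\|y_j\|^2+C\eps,\\
\|1_E\hat v_j-y_j\|\le C\eps,\qquad \int|\hat v_j|^2d\sw'\le C\eps .
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
Let $s$ be the arc length on $e=(p,q)$, measured from $p$. Then
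\begin{multline}\label{Edge}
c_eL_e\int_e|\nabla v-iav|^2ds\ge c_eL_e\int_0^{L_e}\bigl|\partial_s(e^{-i\theta_es/L_e}v)\bigr|^2ds\\
\ge c_e|v(q)-e^{i\theta_e}v(p)|^2 .
\end{multline}
Define the broken function $\check v$ by $\check v_Q=v\circ T_Q$, so that $|\nabla\check v_Q|\le|\nabla v|\circ T_Q$. Let $\psi\in X_\delta$ have as its nodal values the values of $v$ at the assigned points. By \eqref{Edge}, Lemma~\ref{LemNetwork}(b) and Lemma~\ref{LemDiscrete}(a),
$$\sfs(v)\ge m_\delta(\check v,\psi)\ge F[\check v].$$
Since $\la\check v,g_l\ra=\la v,g_l^\gamma\ra$, this is \eqref{sLower}.

Let $z$ be the vector from Lemma~\ref{LemNetwork}(c). Consider the function that equals $v_j\circ T_Q^{-1}$ on $T_QQ$, equals $z_p$ at $p\in P$, and equals
$$
e^{i\theta_es/L_e}\Bigl(\bigl(1-\tfrac s{L_e}\bigr)z_p+\tfrac s{L_e}e^{-i\theta_e}z_q\Bigr)
$$
on the edge $e=(p,q)$, where its transversal derivatives are taken to be zero. For this function \eqref{Edge} is an equality. Its form $\sfs$ therefore exceeds $m_\delta(v_j,\psi_\delta^j)$ only by $O(\gamma)$ and by the terms with $\mu$ that come from the $\nu_Q$ and from the edges. These terms are at most $C\eps$, by the choice of $\delta$ and Lemma~\ref{LemNetwork}(c). Together with Lemmas~\ref{LemChannels}(b) and \ref{LemDiscrete}(b), this gives \eqref{sUpper} for small $\gamma$.

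It remains to make the function smooth. On each cell, use cutoffs to make it constant in small balls about the terminals, keeping its values there and a uniform bound on its gradient. The integrals change arbitrarily little, because $\sw$ has no atoms. On each edge, approximate the profile in $W_2^1(0,L_e)$ by a smooth one that has the same end values and is constant near the ends. Extend it to a thin neighbourhood of the edge as a function of the longitudinal coordinate alone.

All these pieces equal $z_p$ near each $p\in P$. Away from $P$ the cells and edges are disjoint. Hence a single function $\hat v_j\in C_0^\infty(\Real^d)$ agrees with them near $P$, the cells and the edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Take a nonnegative $\chi\in C_0^\infty(\omega)$ that equals one near $\overline\Omega$, and consider the form
\begin{equation}\label{Smoothed}
\sfs_\tau(v)=\int\rho_\tau(k)\,\sfs(v(\cdot+k))\,dk+\tau\int\chi\bigl(|\nabla v|^2+\mu|v|^2\bigr)dx .
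\end{equation}
Set $w=\sw*\rho_\tau+\tau\chi$. For small $\tau$ this function is smooth and positive, and it equals one outside $\supp\chi$. With $\delta_p$ denoting the unit mass at $p$, define
$$
A=\frac{(a\sw)*\rho_\tau}{w},\qquad
V=\frac{\Delta\sqrt w}{\sqrt w}+\frac{\bigl(|a|^2\sw+\sum_pb_p\delta_p\bigr)*\rho_\tau}{w}-|A|^2 .
$$
Then $S=(i\nabla+A)^2+V$ belongs to $\cS(\omega)$. Expanding the squares in \eqref{Smoothed} and integrating by parts, we find
\begin{equation}\label{Gauge}
\sfs_\tau(v)=\la(S+\mu)\Psi,\Psi\ra,\qquad \Psi=\sqrt w\,v .
\end{equation}

Put $g_{l,k}=g_l^\gamma(\cdot-k)/\sqrt w$. By \eqref{sLower},
$$
\la(S+\mu)\Psi,\Psi\ra\ge\sum_l\pm\int\rho_\tau(k)|\la\Psi,g_{l,k}\ra|^2dk .
$$
Let $w_0=1_E*\rho_\tau$. Then $|g_l^\gamma|^2*\rho_\tau\le Cw_0\le Cw$. Hence, by \eqref{Mass},
$$
\int\rho_\tau(k)\|g_{l,k}-g_l^\gamma(\cdot-k)\|^2dk\le C\int(1-\sqrt w)^2dx\le C\int|1-w|\,dx\le C\eps
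$$
for small $\tau$. It follows that $\int\rho_\tau(k)\|g_{l,k}-g_l\|^2dk\le C\eps$. Therefore $S+\mu\ge F-C\eps^{1/2}$ on $C_0^\infty(\Real^d)$, which is a core for $S$. Since $\lambda<\mu<\lambda+\eps$, this is the first inequality in \eqref{Goal}.

Now let $\Psi_j=\sqrt w\,\hat v_j$. As $\tau\to0$, we have $\sqrt{w_0}\,\hat v_j\to1_E\hat v_j$ in $L_2$ and
$$
\|\Psi_j-\sqrt{w_0}\,\hat v_j\|^2\le\int(w-w_0)|\hat v_j|^2dx\to\int|\hat v_j|^2d\sw' .
$$
So \eqref{sUpper} gives $\|\Psi_j-y_j\|\le C\eps^{1/2}$ for small $\tau$. Moreover $\sfs_\tau(\hat v_j)\to\sfs(\hat v_j)$. By \eqref{Gauge} and \eqref{sUpper},
$$
\la S\Psi_j,\Psi_j\ra\le h(y_j)+\lambda\|y_j\|^2-\mu\|\Psi_j\|^2+C\eps\le h(y_j)+C\eps^{1/2},
$$
which completes the proof.
\end{proof}

\section{Convergence of the operators $S_n$. The strong resolvent topology}

\subsection{Short range fields}
An operator that is free outside a compact set has $\inf\sigma(H)\le0$. We use this below without comment.

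\begin{thm}\label{ThmLocal}
Let $d\ge2$ and let $K$ be compact. A self-adjoint operator $H$ is the strong resolvent limit of a stable family $S_n\in\cS(K_n)$ if and only if it is bounded from below, causal and free outside $K$. The family can be chosen so that $\inf\sigma(S_n)\to\inf\sigma(H)$.
\end{thm}

We prove sufficiency in a stronger form, which is needed in Section~\ref{SecNorm}.

\begin{lem}\label{LemStrong}
Suppose that $H$ satisfies {\rm(iii)} and is free outside $K$. Let $\lambda\ge0$, and let $F_0$ be a self-adjoint operator of finite rank such that $H+\lambda-F_0\ge c>0$. Then there are $S_n\in\cS(K_n)$ that converge to $H$ in the strong resolvent sense and satisfy $S_n+\lambda+1/n\ge F_0$.
\end{lem}
\begin{proof}
Put $T=H+\lambda-F_0$. The Gram--Schmidt process gives $y_1,y_2,\ldots\in\dmn H$ such that the vectors $g_j=Ty_j$ span a dense subspace of $L_2$ and $\la y_j,g_l\ra=\delta_{jl}$. By Bessel's inequality for the form of $T$,
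$$
H+\lambda\ge F_0+\sum_{j\le n}\la\,\cdot\,,g_j\ra g_j .
$$
Apply Theorem~\ref{ThmMain} with this lower bound, with $\omega=K_n$, $N=n$ and $\eps=1/n$. Let $S_n$ be the resulting operator, and put $T_n=S_n+\lambda+1/n-F_0$. Then $T_n\ge0$.

Fix $j$, and for $n\ge j$ let $\Psi^n$ be the function that corresponds to $y_j$. Then
$$\Psi^n\to y_j,\qquad \la\Psi^n,g_j\ra\to1,\qquad \la T_n\Psi^n,\Psi^n\ra\le1+o(1).$$
The form $t_n(v)=\la T_nv,v\ra-|\la v,g_j\ra|^2$ is nonnegative, so $t_n(\Psi^n)\to0$. Set
$$
z_n=\Psi^n-(T_n+1)^{-1}\bigl(\la\Psi^n,g_j\ra g_j+\Psi^n\bigr).
$$
By the Cauchy--Schwarz inequality for $t_n$,
$$
\la(T_n+1)z_n,z_n\ra=t_n(\Psi^n,z_n)\le t_n(\Psi^n)^{1/2}\la T_nz_n,z_n\ra^{1/2}.
$$
Hence $z_n\to0$, and therefore
$$(T_n+1)^{-1}(g_j+y_j)\to y_j=(T+1)^{-1}(g_j+y_j).$$
The vectors $g_j+y_j=(1+T^{-1})g_j$ span a dense subspace. So $T_n\to T$ in the strong resolvent sense. This convergence is preserved when a norm convergent sequence of bounded self-adjoint operators is added. Thus $S_n\to H$.
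\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLocal}]
Let $H$ be such a limit. It is semibounded and causal by Proposition~\ref{PropNec}. For $\varphi\in C_0^\infty(\Real^d\setminus K)$ and large $n$ we have $\varphi=(S_n-i)^{-1}(-\Delta-i)\varphi$. Passing to the limit shows that $H$ is free outside $K$.

Conversely, Proposition~\ref{PropBoost} allows us to apply Lemma~\ref{LemStrong} with $F_0=0$ and any $\lambda>-\inf\sigma(H)$. A diagonal argument gives a family with $\liminf\inf\sigma(S_n)\ge\inf\sigma(H)$. The inequality $\limsup\inf\sigma(S_n)\le\inf\sigma(H)$ holds for every sequence that converges in the strong resolvent sense.
\end{proof}

\subsection{Arbitrary fields}

\begin{thm}\label{ThmGlobal}
For $d\ge2$, conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent.
\end{thm}
\begin{proof}
By Propositions~\ref{PropNec} and \ref{PropBoost}, only the implication from (iii) to (i) remains.

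Let $B_R$ be the open ball of radius $R$ about the origin. Let $\mathcal D_R$ be the closed subspace of $\dmn h$ formed by the functions that vanish outside $B_R$. By Proposition~\ref{PropGamma}(b), $\mathcal D_R$ is dense in $L_2(B_R)$, and $\bigcup_R\mathcal D_R$ is dense in $\dmn h$. Let $H_R$ be the direct sum of the operator of the form $h|_{\mathcal D_R}$ and the Dirichlet Laplacian outside $\overline{B_R}$. It satisfies (iii) and is free outside $\overline{B_R}$.

Fix $\lambda\ge1$ with $H+\lambda\ge1$. Then $H_R+\lambda\ge1$. By Lemma~\ref{LemStrong}, $H_R$ is a strong resolvent limit of operators \eqref{Sn} that are bounded from below by $-\lambda-1$.

If $f$ is supported in $B_R$, then $(H_R+\lambda)^{-1}f$ is the projection of $(H+\lambda)^{-1}f$ onto $\mathcal D_R$, orthogonal with respect to the form of $H+\lambda$. Hence $H_R\to H$ in the strong resolvent sense as $R\to\infty$. A diagonal argument finishes the proof.
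\end{proof}

\section{Convergence of the operators $S_n$. The norm resolvent topology}\label{SecNorm}

The operators constructed so far may have spurious states of bounded energy near $K$. We raise the energy of these states by approximating $H-\Lambda1_K$, with $\Lambda$ large, and then adding the barrier back.

\begin{thm}\label{ThmNorm}
Let $d\ge2$ and let $K$ be compact. A self-adjoint operator $H$ is the norm resolvent limit of a stable family $S_n\in\cS(K_n)$ if and only if it is bounded from below, causal, free outside $K$ and locally compact. The family can be chosen so that $\inf\sigma(S_n)\to\inf\sigma(H)$.
\end{thm}
\begin{proof}
Each $S_n$ is locally compact, and this property passes to norm resolvent limits. So necessity follows from Theorem~\ref{ThmLocal}.

For sufficiency, fix $\lambda>-\inf\sigma(H)$ and $\Lambda>0$. The operator $H'=H-\Lambda1_K$ satisfies (iii) and is free outside $K$. By local compactness and Weyl's theorem, it has the same essential spectrum as $H$. Hence $H'+\lambda-F_0\ge c>0$ for some $F_0$ of finite rank. Let $S_n'\to H'$ be given by Lemma~\ref{LemStrong}.

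Take $\zeta\in C_0^\infty(\Real^d)$ with $0\le\zeta\le1$ and $\zeta=1$ near $K$, and set
$$
S_n=S_n'+\Lambda\zeta,\qquad \tilde H=H+\Lambda(\zeta-1_K)\ge H .
$$
Then $S_n\to\tilde H$ in the strong resolvent sense, and
\begin{equation}\label{Barrier}
S_n+\lambda+1/n\ge F_0+\Lambda\zeta .
\end{equation}

We first show that
\begin{equation}\label{Bottom}
\liminf\inf\sigma(S_n)\ge-\lambda .
\end{equation}
The numbers $E_n=\inf\sigma(S_n)$ are bounded from below by \eqref{Barrier}. Suppose that $E_n\to E_*<-\lambda$ along a subsequence. The essential spectrum of $S_n$ is $[0,\infty)$, so $E_n$ is an eigenvalue for large $n$. Let $x_n$ be normalized eigenfunctions. By strong resolvent convergence, every weak limit point $x$ of $x_n$ satisfies $\tilde Hx=E_*x$, and hence $x=0$. Thus $F_0[x_n]\to0$, and \eqref{Barrier} gives $E_*\ge-\lambda$. This contradiction proves \eqref{Bottom}.

Put $R_n=(S_n+\lambda+1)^{-1}$ and $R=(\tilde H+\lambda+1)^{-1}$. Then $\|R_n\|\le2$ for large $n$, and $R_n\to R$ strongly. We claim that
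\begin{equation}\label{NormEst}
\limsup\|R_n-R\|\le3\Lambda^{-1/2}.
\end{equation}
Take unit vectors on which the norms are almost attained, pass to a subsequence and subtract the weak limit. We see that it suffices to estimate $z_n=(R_n-R)f_n$ for $\|f_n\|\le2$ and $f_n\to0$ weakly. In this situation $R_nf_n$ and $z_n$ also tend weakly to zero.

By local compactness, $\zeta^{1/2}Rf_n\to0$ in norm. By \eqref{Barrier},
$$
\Lambda\|\zeta^{1/2}R_nf_n\|^2\le\la f_n,R_nf_n\ra-F_0[R_nf_n]\le8+o(1).
$$
Hence $\limsup\|\zeta^{1/2}z_n\|^2\le8/\Lambda$.

Now take a smooth real function $\chi$ that vanishes near $K$ and equals one wherever $\zeta<1$. Outside $\overline{K_n}$ we have
$$(-\Delta+\lambda+1+\Lambda\zeta)z_n=0 .$$
By interior elliptic estimates and the Rellich theorem, $z_n\to0$ in $L_2$ on the compact set $\supp\nabla\chi$. Multiplying the equation by $\chi^2\bar z_n$ and integrating, we get
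$$\|\chi z_n\|^2\le\int|\nabla\chi|^2|z_n|^2dx\to0 .$$
Since $\zeta+\chi^2\ge1$, this proves \eqref{NormEst}.

Finally, the resolvent identity gives
$$
\|R-(H+\lambda+1)^{-1}\|\le\Lambda\,\|(\zeta-1_K)(H+\lambda+1)^{-1}\| .
$$
As $\supp\zeta$ shrinks to $K$, the multiplication by $\zeta-1_K$ tends strongly to zero. By local compactness, the right-hand side then tends to zero.

Given an integer $j\ge2$, take $\lambda=-\inf\sigma(H)+1/j$. Choose $\Lambda$ large, then $\zeta\in C_0^\infty(K_j)$ with support close to $K$, and then $n$ large. By \eqref{Bottom} and the last two resolvent estimates, we obtain $S\in\cS(K_j)$ with
$$
S\ge\inf\sigma(H)-2/j,\qquad \|(S+\lambda+1)^{-1}-(H+\lambda+1)^{-1}\|\le1/j .
$$
These operators form the required family.
\end{proof}

\end{document}
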